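\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp effective-range expansions for all values of the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The improved two-parameter effective-range expansions for small and large
scattering length take their $k^2$ coefficient from the square well. We
determine the exact range of this coefficient over all monotone attractive wells
with given scattering length $a$, range $R$ and number of bound states. One end
of the range sharpens Wigner's causality bound. The other is a bound in the
opposite direction that holds however deep the well is. The effective range can
be negative if and only if $a_-<a<(5+\sqrt5)R/10$, where $a_-/R$ is an explicit
constant between $-1$ and $-0.86$. We also enclose the phase shift at every
energy in terms of $a$ and $R$ alone.
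\end{abstract}

\maketitle

\section{Introduction}

At low energy the $S$-wave phase shift $\delta$ of a short-range potential obeys
the effective-range expansion \cite{bethe}
\begin{equation}\label{ere}
k\cot\delta=-\frac1a+\frac12r_0k^2+O(k^4),
\end{equation}
where $a$ is the scattering length, $r_0$ is the effective range, and
$\hbar=2m=1$. Near a zero of $a$ one uses the reciprocal series
\begin{equation}\label{tan}
k^{-1}\tan\delta=-a+bk^2+O(k^4),\qquad b=-\tfrac12a^2r_0 .
\end{equation}
For a square well of range $R$ and depth $\beta^2$,
\begin{equation}\label{sq}
b=\frac{R^3}{6}-\frac{a^2R}{2}+\frac{a}{2\beta^2}.
\end{equation}
From this formula Adhikari \cite{adh} obtained improved two-parameter
expansions, which amount to
\begin{equation}\label{adh}
b\approx\frac{R^3}{6}-\frac{a^2R}{2}\quad(|a|<R),\qquad
r_0\approx R-\frac{R^3}{3a^2}-\frac{4R^2}{\pi^2a}\quad(|a|>R).
\end{equation}
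They were tested on the square well. It was left open how much $a$ and $R$ say
about a well of another shape.

Two kinds of general result are available. The first is Wigner's causality bound
\cite{wigner}, in the form given by Phillips and Cohen \cite{pc} and extended in
\cite{hl}:
\begin{equation}\label{wig}
b\ge b_W\equiv-\int_0^R(r-a)^2\,dr=-\frac{R^3}{3}+aR^2-a^2R .
\end{equation}
It bounds $r_0$ from above. The second is Smorodinsky's theorem that $r_0>0$ for
an attractive potential with a shallow bound state, which is used to tell
hadronic molecules from compact states (see \cite{esp} for a proof and
references). Germani \cite{ger} recently extended it to potentials with a
repulsive core and $a>R$. Both proofs need a zero-energy wave function with no
node inside the potential. They therefore cover neither deep wells nor the zeros
of $a$. Kaminaga \cite{kam} found the attainable values of $r_0$ for concentric
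$\delta$ shells at the first resonance, which is again a nodeless case.

We call $V(r)$ a \emph{monotone well of range $R$} if $V\le0$, $V$ is
nondecreasing, $V=0$ for $r>R$, and $\int r|V|\,dr<\infty$. This is the
monotonicity condition familiar from estimates of the number of bound states
\cite{bc}. Examples are the square well and the Gaussian, exponential, Yukawa
and Woods--Saxon wells cut off at $R$. Let $N$ be the number of $S$-wave bound
states. We prove the following for finite $a$; the case $a=\infty$ is given in
Sec.~III.

\begin{enumerate}
\item[(i)] Every monotone well of range $R$ satisfies
\begin{equation}\label{main}
b\le b_+(a,R)\equiv\sup_{\beta\ge0}\int_0^R
\big[(R-a)^2-2(t-a)^2\big]\sin^2\!\beta t\;dt .
\end{equation}
For every $a$ and every $N\ge1$, $b_+$ is the least upper bound. For $N=0$ the
least upper bound is $0$.

\item[(ii)] One has $b_+>0$, so that $r_0$ can be negative, if and only if
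\begin{equation}\label{window}
a_-<a<a_+=\frac{5+\sqrt5}{10}\,R .
\end{equation}
Here $a_-$ is the infimum of the values of $a$ with $b_+>0$, and
$-R\le a_-<-0.86R$.

\item[(iii)] At fixed $a$, $R$ and $N$, the greatest lower bound of $b$ is given
by Eq.~(\ref{bn}). It tends to $b_W$ as $N\to\infty$. Every value strictly
between the two bounds occurs.

\item[(iv)] At every energy the phase shift obeys the two-parameter enclosure
(\ref{encl}), whose edges are optimal through order $k^2$.
\end{enumerate}

Some hypothesis such as monotonicity is needed in (i). We shall see that $b$ is
unbounded above for general attractive potentials with one interior node.

\section{Effective-range expansion}

Let $u_k$ solve $u_k''+(k^2-V)u_k=0$ with $u_k(0)=0$. If a dot denotes
$\partial/\partial k^2$, the usual Wronskian argument \cite{bethe} gives
\begin{equation}\label{wr}
\big[u_k'\dot u_k-u_k\dot u_k'\big]_{r=R}=\int_0^Ru_k^2\,dr .
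\end{equation}
Normalize $u_k=k^{-1}(\sin kr+\tan\delta\cos kr)$ for $r\ge R$ and put $u=u_0$.
Then $u=r-a$ and $\dot u=b+ar^2/2-r^3/6$ outside the well, so that
\begin{equation}\label{bint}
b=b_W+\int_0^Ru^2\,dr .
\end{equation}
By the oscillation theorem, $N$ is the number of zeros of $u$ in $(0,\infty)$.

We measure distance inward from the edge of the well. Put $s=R-r$, $y(s)=u(r)$,
$Q(s)=-V(r)$ and $\ell=R-a$. Then
\begin{equation}\label{ode}
y''+Qy=0,\qquad y(0)=\ell,\quad y'(0)=-1,
\end{equation}
with $Q$ nonnegative and nondecreasing. We write $y_\beta$ for the solution with
the same initial data and with $Q$ replaced by the constant $\beta^2$. Define
\begin{align}
J(\beta,\rho,w)&=\int_0^\rho\big(w\cos\beta t-\beta^{-1}\sin\beta t\big)^2dt,
\label{J}\\
B(\beta,\rho)&=J(\beta,\rho,\rho-a)-J(0,\rho,\rho-a)
=\int_0^\rho\big[(\rho-a)^2-2(t-a)^2\big]\sin^2\!\beta t\;dt .\label{B}
\end{align}
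To check the last equality, write the integrand of $J$ as
$w^2-w^2\sin^2\beta t+\phi-w\phi'$ with $\phi=\beta^{-2}\sin^2\beta t$, and use
$\phi''=2-4\sin^2\beta t$. Since $J(0,R,\ell)=-b_W$, the bound (\ref{main})
follows from the next statement.

\medskip\noindent\textbf{Proposition.} \emph{Let $Q$ be nonnegative and
nondecreasing on $[0,R)$, and let $y$ be any real solution of $y''+Qy=0$. Then}
\begin{equation}\label{key}
\int_0^Ry^2\,ds\le\sup_{\beta\ge0}\int_0^Ry_\beta^2\,ds .
\end{equation}

No condition is imposed at $s=R$, and the right side does not depend on $Q$. By
truncation near $R$ and approximation in $L^1$, we may assume in the proof that
$Q$ is smooth, positive, bounded and nondecreasing on $[0,\infty)$.

We use two classical facts. The first is Sonin's theorem \cite{szego}: the
function $y^2+y'^2/Q$ is nonincreasing, since its derivative is $-Q'y'^2/Q^2$.
In particular, $|y|$ never exceeds its value at an earlier extremum. The second
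is Sturm's comparison. Suppose that $Q\ge\beta^2$ from some point on, and that
$\tilde y''+\beta^2\tilde y=0$ with the same data as $y$ at that point. Then
$y'/y\le\tilde y'/\tilde y$ and $|y|\le|\tilde y|$ up to the next zero of $y$.
The comparison of successive half-waves for monotone $Q$, used in Lemma~1, goes
back to Sturm and to Makai \cite{makai}.

\medskip\noindent\textbf{Lemma 1.} \emph{If $y(0)=1$, $y'(0)=0$ and $Q\ge1$,
then $\int_0^\tau y^2ds\le c(\tau)$. Here $c(\tau)=\int_0^\tau\cos^2s\,ds$ for
$\tau\le\pi/4$, and $c(\tau)=\tau/2+1/4$ for $\tau\ge\pi/4$.}

\smallskip\noindent\emph{Proof.} Let $\sigma_0<\sigma_1<\dots$ be the points at
which $y^2$ falls through $1/2$. By Sturm's comparison, $0<y\le\cos s$ on
$[0,\sigma_0]$ and $\sigma_0\le\pi/4$. It therefore suffices to show that
$D(\tau)=\int_{\sigma_0}^\tau(y^2-\frac12)\,ds\le0$ for $\tau\ge\sigma_0$.

The function $D$ increases only on intervals that end at some $\sigma_j$, so we
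need only $D(\sigma_{j+1})\le D(\sigma_j)$. By Sonin's theorem, $\sigma_j$ and
$\sigma_{j+1}$ lie in adjacent half-waves. Between them there is one zero $z$,
followed by one extremum $m$ with $A=|y(m)|\le1$. Put $\gamma^2=Q(z)$.

On $[\sigma_j,z]$, Sonin's theorem gives $y'^2\le Q(1-y^2)\le\gamma^2(1-y^2)$.
Hence
\[
D(z)-D(\sigma_j)\le-\frac1\gamma\int_0^{1/\sqrt2}
\frac{\frac12-v^2}{\sqrt{1-v^2}}\,dv=-\frac1{4\gamma}.
\]
On $[z,m]$ put $v=|y|$. Then $y'^2=(A^2-v^2)\bar Q(v)$, where $\bar Q(v)$ is the
mean of $Q$ with respect to $d(y^2)$ between $v^2$ and $A^2$. This mean is
nondecreasing in $v$. Hence
\[
D(m)-D(z)\le\int_0^A\frac{v^2-A^2/2}{\sqrt{A^2-v^2}}\,
\frac{dv}{\sqrt{\bar Q(v)}}
\le\frac1{\sqrt{\bar Q(A/\sqrt2)}}\int_0^A\frac{v^2-A^2/2}{\sqrt{A^2-v^2}}\,dv=0 .
\]
On $[m,\sigma_{j+1}]$, Sturm's comparison gives $|y(m+t)|\le\cos\gamma t$. Hence
\[
D(\sigma_{j+1})-D(m)\le\int_0^{\pi/4\gamma}
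\big(\cos^2\gamma t-\tfrac12\big)\,dt=\frac1{4\gamma}.
\]
The three bounds add up to zero. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{If $y(z)=0$ and $Q\ge\beta^2>0$ on
$[z,\infty)$, then}
\begin{equation}\label{K}
\int_z^{z+\tau}y^2ds\le\frac{y'(z)^2}{\beta^3}K(\beta\tau),\qquad
K(\zeta)=\begin{cases}\int_0^\zeta\sin^2t\,dt,&\zeta\le3\pi/4,\\[2pt]
\zeta/2+1/4,&\zeta\ge3\pi/4 .\end{cases}
\end{equation}

\noindent\emph{Proof.} Rescale so that $z=0$ and $\beta=y'(0)=1$. By Sturm's
comparison, the first extremum $m$ satisfies $m\le\pi/2$, and $0\le y\le\sin s$
on $[0,m]$. This settles the case $\tau\le m$. For $\tau>m$, Lemma~1 gives
\[
\int_0^\tau y^2ds\le\int_0^m\sin^2s\,ds+c(\tau-m)\sin^2m .
\]
Since $c'\le1$, the right side is nondecreasing in $m$ up to
$m=\min(\tau,\pi/2)$, where it equals $K(\tau)$. $\square$

\smallskip
Note that $K$ is continuously differentiable and that
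$\int_0^\zeta\sin^2t\,dt\le K(\zeta)\le\zeta/2+1/4$.

\medskip\noindent\emph{Proof of the Proposition.} The proof has four steps. The
second reduces $Q$ to a step function by a first variation, as is done for
eigenvalue gaps in \cite{horvath}.

\smallskip\noindent\emph{Step 1: elementary cases.} Suppose that
$y(0)y'(0)\ge0$. Then $|y|$ is concave up to its first extremum $m$, so
$|y|\le|y_0|$ there. After $m$ we have $|y|\le|y(m)|\le|y_0|$. Thus (\ref{key})
holds with $\beta=0$.

Otherwise we normalize $y$ as in (\ref{ode}), with $\ell>0$ and $a=R-\ell$. Then
$y$ is concave and decreasing up to its first zero $z$. If $z\ge R$, then
$0\le y\le y_0$ on $[0,R]$ and we are done. So let $z<R$, and put
$\beta^2=Q(z)$.

\smallskip\noindent\emph{Step 2: reduction to one step.} On $[0,z]$, regard $Q$
as a nonincreasing function of $v=y$. Then $Q=\beta^2\nu((v,\ell])$ for a
probability measure $\nu$ on $[0,\ell]$, and
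\[
y'^2=P(v)\equiv1+\beta^2\int(w^2-v^2)_+\,d\nu(w),
\]
where $x_+=\max(x,0)$.

Now keep $\beta$ fixed and let $\nu$ be any probability measure on $[0,\ell]$.
The last formula defines a decreasing function $y^\nu$ with $y^\nu(0)=\ell$,
which vanishes at $z(\nu)=\int_0^\ell P^{-1/2}dv$. Put
\[
F(\nu)=\int_0^{\min(z(\nu),R)}(y^\nu)^2ds
+\frac{P(0)}{\beta^3}K\big(\beta\,(R-z(\nu))_+\big).
\]
By Lemma~2, $\int_0^Ry^2ds\le\max F$. The maximum exists because the
probability measures on $[0,\ell]$ are weakly compact and $F$ is weakly
continuous. Indeed, weak convergence of $\nu$ implies uniform convergence of
$P\ge1$.

Let $\nu$ be a maximizer. If $z(\nu)\ge R$, then $P\ge1$ gives
$F(\nu)\le\int_0^Ry_0^2ds$, and we are done. If $z(\nu)<R$, the first term of
$F$ equals $\int_0^\ell v^2P^{-1/2}dv$ for all nearby measures. Put
\[
\zeta=\beta\,(R-z(\nu)),\qquad \kappa=K(\zeta)/\beta^3>0,\qquad
h=P(0)K'(\zeta)/\beta^2\ge0 .
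\]
Let $\delta_w$ be the unit mass at $w$. The derivative of
$F((1-\epsilon)\nu+\epsilon\delta_w)$ at $\epsilon=0$ is
$\beta^2[\Phi(w)-\int\Phi\,d\nu]$, where
\[
\Phi(w)=\kappa w^2+\frac12\int_0^w(h-v^2)(w^2-v^2)P^{-3/2}dv .
\]
This derivative is nonpositive for every $w$, so $\nu$ is concentrated on the
maxima of $\Phi$. Now
\[
\frac{d\Phi}{d(w^2)}=\kappa+\frac12\int_0^w(h-v^2)P^{-3/2}dv
\]
is positive for $w^2\le h$ and strictly decreasing afterwards. Hence $\Phi$ has
a single maximum point $w\in(0,\ell]$, and $\nu=\delta_w$. In other words, the
maximizing $Q$ vanishes for $s<\ell-w$ and equals $\beta^2$ from there to the
zero.

\smallskip\noindent\emph{Step 3: the depth of the step.} Put $\rho=a+w$, so that
$\max(a,0)<\rho\le R$. Then $\zeta=\beta\rho-\arctan\beta w$, and
\[
\max F=\int_0^{\ell-w}y_0^2\,ds+H(\beta),\qquad
H(\beta)=\frac{w^2+\beta^{-2}}{\beta}
\Big[\int_0^{\arctan\beta w}\!\!\sin^2t\,dt+K(\zeta)\Big].
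\]
If $0\le\zeta\le3\pi/4$, then $H(\beta)=J(\beta,\rho,w)$. If $\zeta\ge3\pi/4$,
then $H(\beta)=G(\beta)$, where
\begin{equation}\label{G}
G(\beta)=\frac12\Big(w^2+\frac1{\beta^2}\Big)\Big(\rho+\frac1{2\beta}\Big)
-\frac w{2\beta^2},\qquad
G'(\beta)=-\frac{4\beta\rho+(\beta w-2)^2-1}{4\beta^4}.
\end{equation}
In this second case $\beta\rho\ge3\pi/4$, so $G'<0$. If $\zeta>3\pi/4$, lower
$\beta$ at fixed $\rho$ and $w$ until $\zeta$ first equals $3\pi/4$. This
happens because $\zeta\to0$ as $\beta\to0$, and it increases $H$. In both cases
we obtain, for some $\beta_1$,
\begin{equation}\label{red}
\int_0^Ry^2ds-\int_0^Ry_0^2\,ds\le B(\beta_1,\rho).
\end{equation}

\smallskip\noindent\emph{Step 4: the position of the step.} Consider
$B(\beta,\rho)$ for $\beta\ge0$ and $\max(a,0)\le\rho\le R$. We claim that its
supremum, if positive, is attained at $\rho=R$ with $0<\zeta\le3\pi/4$. Together
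with (\ref{red}), this proves (\ref{key}).

We have $B\le0$ at $\rho=\max(a,0)$ by (\ref{B}). We also have $B\le0$ when
$\zeta\le0$, by Step~1. When $\zeta>3\pi/4$ we have $J\le H$, so by Step~3 a
smaller $\beta$ gives a larger $B$. Hence only $\beta\rho\le5\pi/4$ matters. As
$B$ is continuous in $(\beta\rho,\rho)$, a positive supremum is attained, and at
that point $\beta>0$, $\rho>0$, $w>0$ and $0<\zeta\le3\pi/4$.

Suppose that $\rho<R$ there, so that $\partial_\beta B=\partial_\rho B=0$. Put
$Y(t)=w\cos\beta t-\beta^{-1}\sin\beta t$ and
$Z=\beta^{-1}\int_0^\rho Y\sin\beta t\,dt$. Direct calculation gives
\[
\partial_wJ=\frac{2(J+Z)}{w},\qquad
Y(\rho)^2-w^2=2\int_0^\rho YY'\,dt=-2\beta^2wZ-\partial_wJ .
\]
Therefore $\partial_\rho B=Y(\rho)^2+\partial_wJ-w^2=-2\beta^2wZ$. So $Z=0$,
$\partial_wJ=2J/w$ and $Y(\rho)^2=w^2-2J/w$.

The scaling law $J(\beta/\lambda,\lambda\rho,\lambda w)=\lambda^3J$ gives
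$-\beta\,\partial_\beta J+\rho Y(\rho)^2+w\,\partial_wJ=3J$. Hence
$\rho Y(\rho)^2=J$. With $p=\rho/w$ we conclude that
\[
J=\frac{\rho w^2}{1+2p}.
\]
Since $\beta$ is a global maximizer, $J$ is at least its limit $\rho w^2/2$ as
$\beta\to\infty$. So $p\le1/2$. But $J(0,\rho,w)=\rho w^2(1-p+p^2/3)$, and
\[
(1+2p)(1-p+p^2/3)=1+\tfrac13p(1-p)(3-2p)>1 .
\]
Thus $B<0$, a contradiction. $\square$

\medskip\noindent\emph{Sharpness of the upper bound.} If $b_+>0$, let $\beta$ be
the maximizer found in Step~4. If $b_+=0$, let $\beta=0$; in this case $a\ne0$,
because $b_+(0,R)\ge R^3/6$. Take $u(r)=y_\beta(R-r)$ for $r\le R$ and $u=r-a$
for $r\ge R$. Then $u(0)\neq0$. The function $u$ has exactly one positive zero,
except that it has none when $\beta=0$ and $a<0$.

We restore the condition $u(0)=0$ with a narrow core. For $r<\epsilon$ put
$V=-\gamma^2$, where
\[
\gamma\cot\gamma\epsilon=u'(\epsilon)/u(\epsilon),\qquad
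j\pi<\gamma\epsilon<(j+1)\pi .
\]
For any $j\ge0$ and small $\epsilon$ this has a solution, and
$\gamma\epsilon\to(j+\frac12)\pi$ as $\epsilon\to0$. In particular
$\gamma>\beta$, so the well is monotone. It has scattering length $a$. The core
adds $j$ zeros and changes $\int u^2dr$ by $O(\epsilon)$. Hence $b\to b_+$ for
any prescribed $N\ge1$. The extremal potential is thus a square well with a
contact interaction at its center.

If $N=0$ and $V\not\equiv0$, then $a<0$, and concavity gives $0\le u\le r-a$. So
$b\le0$, and the construction with $\beta=j=0$ shows that this is sharp. This
proves (i).

\medskip\noindent\emph{Sign of the effective range.} The function $b_+$ is
continuous in $a$ and homogeneous of degree three in $(a,R)$. By (i), it is
nondecreasing in $R$. It is positive at $a=0$. Hence $b_+>0$ exactly on an open
interval $a_-<a<a_+$ containing $0$.

Put $R=1$ and $\Omega(t)=\ell^2-2(t-a)^2$. Then
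\[
\int_0^1\Omega\,t^2dt=-\frac{5a^2-5a+1}{15}.
\]
So $B>0$ for small $\beta$ when $a$ is slightly less than
$\alpha=(5+\sqrt5)/10$, and $a_+\ge\alpha$.

At $a=\alpha$ this integral vanishes, while
$\int_0^1\Omega\,t^4dt=\alpha/15-8/175>0$. The weight $\Omega$ has two roots
$t_\pm\in(0,1)$ and is positive between them. For $0<\beta\le\pi$ the function
\[
g(\tau)=\frac{\sin^2\beta\sqrt\tau}{\tau}
=\beta^2\prod_{j\ge1}\Big(1-\frac{\beta^2\tau}{\pi^2j^2}\Big)^2
\]
is decreasing and convex on $[0,1]$, since its factors are nonnegative,
decreasing and convex. Let $L$ be the linear function that agrees with $g$ at
$t_\pm^2$. Then $L'<0$ and $\Omega(t)[g(t^2)-L(t^2)]\le0$, so
\[
B=\int_0^1\Omega\,t^2g(t^2)\,dt\le L'\int_0^1\Omega\,t^4dt<0 .
\]
For $\beta\ge\pi$ we have
$J\le\frac12(\ell^2+\beta^{-2})(1+\beta^{-1})<0.12$, whereas $J(0,1,\ell)=2/15$.
Thus $b_+=0$ at $a=\alpha$, and $a_+=\alpha$.

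To locate $a_-$ we use the closed form, with $X=2\beta$,
\begin{equation}\label{closed}
B(\beta,1)=\frac16-\frac{a^2}{2}+\frac{\ell^2\sin X}{2X}
-\frac{2\ell(1-\cos X)}{X^2}+\frac{2(X-\sin X)}{X^3}.
\end{equation}
At $a=-0.86$ and $X=7.46$ this exceeds $10^{-3}$, so $a_-<-0.86$. At $a=-1$
there are three cases.
\begin{itemize}
\item For $X\le\pi$, $\sin^2\beta t$ is increasing, and $\Omega$ changes sign
once, from $+$ to $-$, at a point $t_0$. So
$B\le\sin^2(\beta t_0)\int_0^1\Omega\,dt=-\frac23\sin^2(\beta t_0)\le0$.
\item For $\pi\le X\le2\pi$, Eq.~(\ref{closed}) gives $B\le-1/3+2/\pi^2<0$.
\item For $X\ge2\pi$, we have $J\le G(\beta)<2+1/\pi<7/3=J(0,1,2)$.
\end{itemize}
Hence $a_-\ge-1$. This proves (ii).

\medskip\noindent\emph{The lower bound.} Let $n$ be the number of zeros of $u$
in $0<r<R$. Thus $n=N$ for $a<R$, and $n=N-1$ for $a\ge R$. We need a standard
single-crossing comparison, in which $Q$ is again any nonnegative nondecreasing
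function.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that $y$ and $y_\beta$ have the
same first positive zero $z$. Then $|y|\ge|y_\beta|$ on $[0,z]$,
$|y'(z)|\ge|y_\beta'(z)|$, and $Q(z-)\ge\beta^2$.}

\smallskip\noindent\emph{Proof.} The Wronskian $W=y'y_\beta-yy_\beta'$ vanishes
at $0$ and at $z$, and $W'=(\beta^2-Q)yy_\beta$. This derivative cannot be
positive throughout $(0,z)$, so $Q(z-)\ge\beta^2$. It changes sign at most once,
from $+$ to $-$, so $W\ge0$. Hence $y/y_\beta$ is nondecreasing from its initial
value $1$. $\square$

\smallskip
Let $z=s_0<s_1<\dots<s_n=R$ be the positive zeros of $y$. As $\beta$ increases
from $0$, the first positive zero $z(\beta)$ of $y_\beta$ decreases continuously
to $0$. It starts from $\ell$ if $\ell>0$, and from $\infty$ otherwise. When
$\ell>0$ we have $z\le\ell$ by concavity. So we can choose $\beta\ge0$ with
$z(\beta)=z$. Lemma~3 then gives
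\[
\int_0^zy^2ds\ge\int_0^zy_\beta^2\,ds
=\frac z2\Big(\ell^2+\frac1{\beta^2}\Big)-\frac{\ell}{2\beta^2},
\qquad y'(z)^2\ge1+\beta^2\ell^2 ,
\]
with $\beta=0$ understood as a limit.

Next apply Lemma~3 to each half-wave, of length $L_j=s_j-s_{j-1}$, with
comparison wave number $\pi/L_j$. The slopes $|y'(s_j)|$ are nondecreasing, and
the $j$th half-wave contributes at least $y'(z)^2L_j^3/2\pi^2$ to $\int y^2ds$.
By convexity, $\sum L_j^3\ge(R-z)^3/n^2$. Also $L_j\le\pi/\beta$, because
$Q\ge\beta^2$ beyond $z$. For $n\ge1$ we therefore have
\begin{equation}\label{bn}
b\ge b_n(a,R)\equiv b_W+\inf_\beta\bigg\{
\frac z2\Big(\ell^2+\frac1{\beta^2}\Big)-\frac{\ell}{2\beta^2}
+\frac{(1+\beta^2\ell^2)(R-z)^3}{2\pi^2n^2}\bigg\},
\end{equation}
where $z=z(\beta)$ and the infimum is over $\beta>0$ with $0<R-z\le n\pi/\beta$.
For $n=0$ the last term is absent and $\beta$ is fixed by $z(\beta)=R$. Thus
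$b_0$ is the square-well value (\ref{sq}).

Each admissible $\beta$ is realized by a monotone two-step well, namely
$V=-\beta^2$ for $R-z<r<R$ and $V=-[n\pi/(R-z)]^2$ for $r<R-z$. For this well
all the estimates above are equalities, so $b_n$ is the greatest lower bound.
Taking first $\beta$ and then $n$ large shows that $b_n\to b_W$.

Finally, let $V_0$ and $V_1$ be nonzero bounded monotone wells with the same
$a$, $R$ and $N$. Put $V_t=(1-t)V_0+tV_1$. For the well $\lambda V_t$, the
Pr\"ufer angle of $u$ at $R$ increases strictly and continuously with $\lambda$,
from its free value to $\infty$. So there is a unique continuous $\lambda(t)$
that keeps $a$ and $N$ fixed, and $\lambda(0)=\lambda(1)=1$. Along this path $b$
is continuous. This proves (iii).

For $N\ge1$ we may summarize (i) and (iii) in the expansion
\begin{equation}\label{final}
k^{-1}\tan\delta=-a+\Big[\frac{b_++b_n}{2}+\eta\,\frac{b_+-b_n}{2}\Big]k^2
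+O(k^4),\qquad|\eta|\le1 .
\end{equation}
Only $\eta$ and the remainder depend on the shape of the well, and every
$|\eta|<1$ occurs. Setting $\eta=0$ therefore gives the $k^2$ coefficient with
the smallest worst-case error. If $N$ is unknown, $b_n$ is replaced by $b_W$.

\medskip\noindent\emph{Finite energies.} Define a continuous angle
$\vartheta(k)$ by
\[
\tan\vartheta=\frac{u_k(R)}{Ru_k'(R)}=\frac{\tan(kR+\delta)}{kR},
\qquad\tan\vartheta(0)=1-\frac aR .
\]
Normalize $u_k(R)=\sin\vartheta$ and $Ru_k'(R)=\cos\vartheta$. Then (\ref{wr})
reads $d\vartheta/d(kR)^2=R^{-1}\int_0^Ru_k^2\,dr$. The function $k^2-V$ is
nonnegative and monotone, so the Proposition applies at every energy. It bounds
this derivative by
\[
f(\vartheta)=\sup_{x\ge0}\int_0^1
\Big(\sin\vartheta\cos xt-\cos\vartheta\,\frac{\sin xt}{x}\Big)^2dt ,
\]
which is a continuous positive function independent of the potential.
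Integration gives, for all $k>0$,
\begin{equation}\label{encl}
0<\int_{\vartheta(0)}^{\vartheta(k)}\frac{d\vartheta}{f(\vartheta)}\le(kR)^2 .
\end{equation}
The left inequality is Wigner's. At order $k^2$ the two edges correspond to
$b=b_W$ and $b=b_+$, so neither can be improved at that order. This proves (iv).

Where $R(1-\tan\vartheta)$ lies outside the interval (\ref{window}), the
supremum in $f$ is attained at $x=0$. There $1/f$ has the elementary primitive
$2\sqrt3\arctan[\sqrt3\,(2\tan\vartheta-1)]$.

\medskip\noindent\emph{Other potentials.} The bound (\ref{main}) survives a
repulsive core. Let $V\ge0$ for $r<r_c$, and let $V$ be bounded, nonpositive and
nondecreasing for $r>r_c$. In the core $|u|$ is convex, so
$\int_0^{r_c}u^2dr\le r_cu(r_c)^2/3$. Replace the core by the constant
$-\gamma^2$ and continue $u$ inward from $r_c$. As $\gamma\to\infty$, the core
integral tends to the larger value $r_cu(r_c)^2/2$. The Proposition applies to
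the modified solution, so $b\le b_+$. Such potentials therefore have $r_0\ge0$
outside the interval (\ref{window}), for any number of bound states.

Attraction alone is not enough. For $a\ne R$, let $u=r-a$ for $r\ge R$. Inside,
let $u$ be continuous and piecewise linear, with zeros at $0$ and $R-\epsilon$
and with kinks only at $(R-\epsilon)/2$ and $R$. For small $\epsilon$ this is
the zero-energy solution for two attractive $\delta$ shells. Its integral
$\int_0^Ru^2dr$ grows as $\epsilon^{-2}$, so $b\to+\infty$.

\section{Numerical Values}

The decimals in this section are rounded hand evaluations of the formulas above.
They are illustrations and are not used in the proofs.

The first formula in (\ref{adh}) is the limit $\beta\to\infty$ of the integral
in (\ref{main}). Reference~\cite{adh} tests it near the first nontrivial zero of
the scattering length, where $N=1$. At $a=0$, Eq.~(\ref{closed}) is largest near
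$\beta R=3.57$, and the infimum in (\ref{bn}) is attained near $\beta R=2.1$.
The exact range is, to three decimals,
\[
-0.090\le b/R^3\le0.241\qquad(a=0,\ N=1).
\]
The square well gives $1/6$, and Wigner's bound gives only $b/R^3\ge-1/3$. Thus
even the sign of $b$ at a zero of $a$ depends on the shape of the well.

For $|a|>R$ and no interior node, $r_0$ ranges from $0$ to the square-well
value. The second formula in (\ref{adh}) therefore approximates the largest
effective range that a monotone well can have in this case.

For $a=\infty$ we take $y(0)=1$ and $y'(0)=0$, so that
$r_0=2R-2\int_0^Ry^2ds$. Step~1 gives $r_0\ge0$. The proof of (\ref{bn}), with
$y_\beta=\cos\beta s$, gives $2\int_0^Ry^2ds\ge z+(R-z)^3/(4n^2z^2)$ for
$n\ge1$. Minimizing over $\omega=(R-z)/z$, we obtain the sharp bound
\begin{equation}\label{unit}
r_0\le2R-\frac{3R}{2\omega+3},\qquad 2\omega^3+3\omega^2=4n^2,\quad\omega\ge0 ,
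\end{equation}
which also holds for $n=0$. For $n=0,1,2$ and $10$ the right side is $R$,
$1.378R$, $1.517R$ and $1.782R$. Wigner's value $2R$ is approached only as
$n^{-2/3}$.

The enclosure (\ref{encl}) is also explicit at $a=\infty$. With
$\chi=(kR)^2/(2\sqrt3)$ and $0<\chi<\pi/6$, every monotone well satisfies
\[
-\frac{2\sqrt3\tan\chi}{1-\sqrt3\tan\chi}\le kR\cot(kR+\delta)<0 .
\]

\section{Summary}

We have replaced the square-well estimates (\ref{adh}) by the expansion
(\ref{final}). It holds for every monotone well and every finite scattering
length, and the uncertainty in its $k^2$ coefficient cannot be reduced. The
smallest value of $b$ is set by two-step wells and improves on Wigner's bound
for each finite number of bound states. The largest is set by a square well with
a contact core and is the same for all $N\ge1$. As a result, the effective range
stays nonnegative for arbitrarily deep monotone wells outside the interval
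(\ref{window}), and this interval is optimal.

These results concern a single channel and a potential that vanishes beyond $R$.
The enclosure (\ref{encl}) is valid at all energies, but we have shown it to be
optimal only through order $k^2$.

\end{document}
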